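\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[Equivalences of symmetric quivers]{Equivalences of symmetric quivers are not generated by finitely many local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Different symmetric quivers can have the same specialized motivic generating series, and hence the same Donaldson--Thomas invariants. Ekholm, Kucharski and Longhi found three moves which produce such coincidences: linking, unlinking and the removal of a redundant pair. We show that these moves do not account for all of them. A counterexample has four vertices, and the obstruction is a field of algebraic functions. We prove next that the defect cannot be repaired: for any finite list of local identities, the quivers with a given series fall into infinitely many classes. The main tool is a $q$-analogue of the Lagrange--Good formula, by which every symmetric quiver embeds into one with generating series $1$ and the same field.
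\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} defined the Donaldson--Thomas invariants of a symmetric quiver as the exponents in a product expansion of its motivic generating series, and Efimov \cite{Efimov} proved their positivity. Some years later, Kucharski, Reineke, Sto\v{s}i\'c and Su{\l}kowski \cite{KRSS} discovered that the generating series of the symmetrically colored HOMFLY-PT polynomials of many knots is a series of this kind, once the variables attached to the vertices are specialized to suitable monomials.

The specialized series does not determine the quiver. Ekholm, Kucharski and Longhi \cite{EKL} explained this ambiguity by skein relations for the boundaries of holomorphic disks. They found three operations which preserve the series: linking, unlinking, and adding or removing a redundant pair of vertices. These operations underlie much of the later work on equivalent quivers. The transpositions of matrix entries studied in \cite{JKLNS} are compositions of them, see \cite{KLNS}. An infinite sequence of them makes any quiver diagonal \cite{Diagonal}, and linking and unlinking have been categorified in \cite{DFKR}. This leaves the converse to the theorem of \cite{EKL}:
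\begin{quote}
\emph{Are two symmetric quivers with the same series always related by finitely many of these moves?}
\end{quote}
To our knowledge the question has remained open. In this paper we answer it in the negative, and we show that no finite enlargement of the list of moves changes the answer.\\

To state the results, let $C$ be a symmetric integer matrix indexed by a finite set $I$. For $i\in I$ let $\lambda_i$ be a monomial in $q^{1/2}$, $x$ and possibly further variables, of positive degree in $x$. We call $Q=(I,C,\lambda)$ a quiver and put
\begin{equation}\label{series}
P_Q=\sum_{d\in\NN^I} q^{\sum_i C_{ii}\binom{d_i}{2}+\sum_{i<j}C_{ij}d_id_j}\prod_{i\in I}\frac{\big((-1)^{C_{ii}}\lambda_i\big)^{d_i}}{(q;q)_{d_i}} .
\end{equation}
Two quivers are \emph{equivalent} if they have the same series, and \emph{skein equivalent} if they are related by finitely many of the three moves and their inverses. A quiver is \emph{null} if its series is $1$.

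The idea is as follows. In the limit $q\to1$, the $q$-difference equations of a quiver become the algebraic equations
\[ 1-z_i=(-1)^{C_{ii}}\lambda_i|_{q^{1/2}=1}\prod_{j\in I} z_j^{C_{ij}}, \]
which have a distinguished solution in power series in $x$. Certain products of the $z_i$ can be read off from $P_Q$. We keep instead the field $F_Q$ generated by $x$ and \emph{all} of the $z_i$. This field is preserved by the three moves, but it is not determined by the series.

\begin{theorem}[Incompleteness]\label{thmA}
The quiver with
\[ C=\begin{pmatrix}3&1&2&2\\1&0&0&0\\2&0&3&2\\2&0&2&2\end{pmatrix},\qquad \lambda=(qx,\,x,\,x,\,qx) \]
is null, and its field is generated by $\sqrt{1-4x}$. It is equivalent, but not skein equivalent, to the empty quiver.
\end{theorem}

One might hope to mend this by declaring the example to be a fourth move. Indeed, every identity between two series \eqref{series} can be applied inside a larger quiver, with arbitrary linking to the other vertices and with an arbitrary change of framing. We call this a \emph{rule} (Definition \ref{rule}). Each of the three moves is a single rule.

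\begin{theorem}[No finite set of rules]\label{thmB}
Let $\mathcal R$ be a finite set of rules and let $Q$ be any quiver. The quivers equivalent to $Q$ fall into infinitely many classes modulo $\mathcal R$. This is true already for the disjoint unions of $Q$ with null quivers that have a non-negative matrix and monomials of the form $q^kx$.
\end{theorem}

In particular, a knot which has a quiver has infinitely many quivers, no two of which are skein equivalent. Theorem \ref{thmB} is deduced from the first part of the following result, which says that the condition $P_Q=1$ puts no restriction on the field.

\begin{theorem}[Universality]\label{thmC}
Every quiver $Q$ is a full subquiver of a null quiver with the same field. Over the ground field $\QQ$, the function field of every smooth connected projective curve with a rational point is isomorphic to the field of a null quiver.
\end{theorem}

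Two comments on the scope of these statements are in order. Firstly, the obstruction is invisible at every finite order in $x$, because the three moves become complete if vertices of large degree may be discarded (Proposition \ref{truncated}). Secondly, the linear terms of a null quiver cancel, so the quivers we attach to a knot do not have the minimal number of vertices. We make no claim about minimal quivers of knots, which are the main concern of \cite{JKLNS}, or about which quivers come from configurations of holomorphic disks.

Some of the ingredients have a history. The algebraic equations above are Nahm's equations \cite{Zagier}. They also occur as Reineke's functional equations for Euler characteristics of framed quiver moduli \cite{Reineke}. Our null quivers are obtained by pairing a series with its image under $q\mapsto q^{-1}$, and quadratic relations of this type are familiar from the work of Garoufalidis and Zagier \cite{GZ}. The identity we use is a $q$-analogue of a special case of Good's inversion formula \cite{Good}; see \cite{Krattenthaler} for other $q$-analogues of Lagrange inversion. We prove what we need directly, using only the $q$-binomial theorem and standard algebra.\\

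Section 2 fixes the notation, recalls the three moves and introduces rules. In section 3 we define the field of a quiver and determine how it changes under a rule. Null quivers are constructed in section 4, and the three theorems are proven in section 5, which ends with the comparison at finite order. The appendix collects the $q$-series identities used in the text.

\section{Quivers, moves and rules}

In this section we set up the objects of the paper. We first describe the moves of \cite{EKL} in terms of matrices, and then recognize them as instances of a general substitution process.

\subsection{Generating series}

Fix variables $a_1,\ldots,a_s$, where $s=0$ is allowed, and let $K=\QQ(a_1,\ldots,a_s)$. A \emph{monomial of degree $n$} is an expression
\[ q^{\kappa}a_1^{m_1}\cdots a_s^{m_s}x^n,\qquad \kappa\in\tfrac12\ZZ,\quad m_i\in\ZZ,\quad n\ge1. \]
For knots one takes $s=1$. A series in several variables $x_j$ is covered by putting $x_j=a_jx$.

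\begin{definition}
A \emph{quiver} is a triple $Q=(I,C,\lambda)$ consisting of a finite set $I$ of vertices, a symmetric integer matrix $C$ indexed by $I$, and monomials $\lambda_i$ for $i\in I$. The degree of a vertex is the degree of its monomial. We identify quivers which differ by a relabeling of the vertices.
\end{definition}

Put $w_i=(-1)^{C_{ii}}\lambda_i$ and $(q)_d=\prod_i(q;q)_{d_i}$, and define
\[ \varphi_C(d)=\sum_iC_{ii}\binom{d_i}2+\sum_{i<j}C_{ij}d_id_j\qquad\text{for } d\in\ZZ^I. \]
The function $\varphi_C$ vanishes on the basis vectors $e_i$ and satisfies
\begin{equation}\label{quadratic}
\varphi_C(d+d')=\varphi_C(d)+\varphi_C(d')+d\cdot Cd'.
\end{equation}
These two properties characterize it. The series \eqref{series} reads
\[ P_Q=\sum_{d\in\NN^I}\frac{q^{\varphi_C(d)}w^d}{(q)_d}\in K(q^{1/2})[[x]]. \]
This is the usual series $\sum_d(-q^{1/2})^{d\cdot Cd}\prod_ix_i^{d_i}/(q)_d$ at $x_i=q^{-C_{ii}/2}\lambda_i$. Our $q$ is the $q^2$ of \cite{EKL}. For a disjoint union we have $P_{Q\sqcup Q'}=P_QP_{Q'}$.

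\subsection{The three moves}

Let $i\ne j$ be vertices of $Q$.

\emph{Unlinking} $i$ and $j$ lowers $C_{ij}=C_{ji}$ by one and adds a vertex $\nu$. In terms of the old matrix, its data are
\[ C_{\nu l}=C_{il}+C_{jl}-\delta_{il}-\delta_{jl},\quad C_{\nu\nu}=C_{ii}+C_{jj}+2C_{ij}-1,\quad \lambda_\nu=q^{C_{ij}-1}\lambda_i\lambda_j. \]

\emph{Linking} $i$ and $j$ raises $C_{ij}=C_{ji}$ by one and adds a vertex $\nu$ with
\[ C_{\nu l}=C_{il}+C_{jl},\quad C_{\nu\nu}=C_{ii}+C_{jj}+2C_{ij},\quad \lambda_\nu=q^{C_{ij}}\lambda_i\lambda_j. \]

The vertices $i,j$ form a \emph{redundant pair} if
\[ \lambda_i=\lambda_j,\qquad C_{ii}-1=C_{ij}=C_{jj},\qquad C_{il}=C_{jl}\quad\text{for all } l\neq i,j. \]
The third move adds or removes such a pair.

\subsection{Patterns and rules}

\begin{definition}
A \emph{pattern} $T$ in the variables $u_1,\ldots,u_k$ consists of a finite set $J$, a symmetric integer matrix $D$ indexed by $J$, and expressions $q^{\kappa_i}u^{\gamma_i}$ for $i\in J$, with $\kappa_i\in\frac12\ZZ$ and $0\ne\gamma_i\in\NN^k$. Its series $P_T\in\QQ(q^{1/2})[[u_1,\ldots,u_k]]$ is defined by \eqref{series}. A \emph{context} is a quiver $\Gamma=(I\sqcup\{1,\ldots,k\},B,\mu)$ with $k$ marked vertices.
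\end{definition}

A pattern can be substituted for the marked vertices of a context. Let
\[ \pi:\ZZ^I\oplus\ZZ^J\longrightarrow\ZZ^I\oplus\ZZ^k \]
be the linear map which is the identity on $\ZZ^I$ and sends $e_i$ to $\gamma_i$ for $i\in J$. The quiver $\Gamma[T]$ has vertex set $I\sqcup J$, matrix $\pi^tB\pi+(0\oplus D)$, and monomials
\[ \lambda_l=\mu_l\quad(l\in I),\qquad \lambda_i=q^{\kappa_i+\varphi_B(\gamma_i)}\mu^{\gamma_i}\quad(i\in J). \]
We write $v_\beta=(-1)^{B_{\beta\beta}}\mu_\beta$ for every vertex $\beta$ of $\Gamma$.

\begin{lemma}\label{substitution}
We have
\[ P_{\Gamma[T]}=\sum_{d\in\NN^I,\ n\in\NN^k}\frac{q^{\varphi_B(d,n)}v^{(d,n)}}{(q)_d}\,[u^n]P_T, \]
where $[u^n]P_T$ denotes the coefficient of $u^n$ in $P_T$.
\end{lemma}

\begin{proof}
The characterization of $\varphi$ by \eqref{quadratic} gives
\[ \varphi_B(\pi d)=\varphi_{\pi^tB\pi}(d)+\sum_{i\in J}\varphi_B(\gamma_i)d_i\qquad\text{for } d\in\ZZ^{I\sqcup J}. \]
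Moreover $\gamma_i\cdot B\gamma_i\equiv\sum_\alpha B_{\alpha\alpha}\gamma_{i\alpha}$ modulo $2$, so that $w_i=(-1)^{D_{ii}}q^{\kappa_i+\varphi_B(\gamma_i)}v^{\gamma_i}$ for $i\in J$. The formula follows by collecting the terms of $P_{\Gamma[T]}$ according to $\pi d$.
\end{proof}

\begin{definition}\label{rule}
A \emph{rule} is a pair $(T,T')$ of patterns in the same variables with $P_T=P_{T'}$. To apply it means to replace a quiver of the form $\Gamma[T]$ by $\Gamma[T']$, or conversely, for an arbitrary context $\Gamma$. Two quivers are in the same class modulo a set $\mathcal R$ of rules if they are related by finitely many applications of rules from $\mathcal R$.
\end{definition}

By Lemma \ref{substitution}, applying a rule does not change the series.

\begin{example}\label{basic}
Let $E_m(u)$ be the pattern with one vertex, matrix $(m)$ and monomial $u$. Let $H$ be the pattern with matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and monomials $u_1,u_2$. By \eqref{euler} and \eqref{pentagon}, the following pairs are rules:
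\begin{align*}
&\big(H,\ E_0(u_1)\sqcup E_0(u_2)\sqcup E_1(u_1u_2)\big),\\
&\big(E_0(u_1)\sqcup E_0(u_2),\ H\sqcup E_0(u_1u_2)\big),\\
&\big(\emptyset,\ E_1(u_1)\sqcup E_0(u_1)\big).
\end{align*}
The first is unlinking: take for $\Gamma$ the quiver $Q$ with $C_{ij}$ lowered by one and with $i,j$ marked. The second is linking, with $\Gamma=Q$. The third adds a redundant pair.
\end{example}

\begin{example}\label{transposition}
Let $i,j,l,m$ be distinct vertices with $\lambda_i\lambda_j=\lambda_l\lambda_m$, $C_{ij}=C_{lm}-1$ and
\[ C_{ih}+C_{jh}=C_{lh}+C_{mh}-\delta_{lh}-\delta_{mh}\qquad\text{for all } h. \]
The transposition of \cite{JKLNS} exchanges the entries $C_{ij}$ and $C_{lm}$. Unlinking $l,m$ before the exchange and unlinking $i,j$ after it give the same quiver. Hence transpositions are skein equivalences (cf.\ \cite{KLNS}).
\end{example}

\section{The field of a quiver}

We now attach to every quiver a finite extension of $K(x)$. We show that the three moves leave it unchanged, and that an arbitrary rule changes it only by extensions of bounded degree. A bar over a monomial denotes its value at $q^{1/2}=1$.

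\subsection{The distinguished branch}

\begin{lemma}\label{bezout}
Let $C$ be an integer matrix indexed by $I$, let $L\subset K((x))$ be a subfield, and let $t_i\in L\cap xK[[x]]$ for $i\in I$. The equations
\begin{equation}\label{nahm}
1-z_i=t_i\prod_{j\in I}z_j^{C_{ij}}\qquad(i\in I)
\end{equation}
have a unique solution with $z_i\in1+xK[[x]]$. It satisfies
\[ [L(z_i: i\in I):L]\le b(C):=\prod_{i\in I}\Big(1+\sum_{j\in I}|C_{ij}|\Big). \]
\end{lemma}

\begin{proof}
Since $x$ divides $t_i$, the equations determine $z$ modulo $x^{n+1}$ from $z$ modulo $x^n$. This proves existence and uniqueness. Write $C_{ij}=C^+_{ij}-C^-_{ij}$ with $C^\pm_{ij}=\max(\pm C_{ij},0)$. Then $z$ is a common zero of the polynomials
\[ (1-Z_i)\prod_jZ_j^{C^-_{ij}}-t_i\prod_jZ_j^{C^+_{ij}}\in L[Z_j: j\in I]. \]
Their Jacobian matrix at $z$ is congruent to $-\Id$ modulo $x$, hence invertible. So the scheme which they define is \'etale over $L$ at the point given by $z$. Therefore $L(z)$ is finite over $L$, and the conjugates of $z$ are isolated solutions. By B\'ezout's inequality, the number of isolated solutions is at most the product of the degrees, which is at most $b(C)$.
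\end{proof}

\begin{definition}
The \emph{branch} of a quiver $Q$ is the solution $z$ of \eqref{nahm} for $t_i=\bar w_i$. The \emph{field} of $Q$ is
\[ F_Q=K(x,\,z_i: i\in I)\subset K((x)). \]
We denote by $G_Q$ the Galois group of its normal closure over $K(x)$.
\end{definition}

The empty quiver has the field $K(x)$, and $F_{Q\sqcup Q'}$ is the compositum of $F_Q$ and $F_{Q'}$. In the same way, a pattern $T$ has a branch $(\zeta_i)_{i\in J}$ of power series in $\ZZ[[u_1,\ldots,u_k]]$ with constant term $1$, determined by
\[ 1-\zeta_i=(-1)^{D_{ii}}u^{\gamma_i}\prod_{j\in J}\zeta_j^{D_{ij}}. \]
We put $Y_\alpha=\prod_{i\in J}\zeta_i^{\gamma_{i\alpha}}$ for $1\le\alpha\le k$. The next lemma is well known, see for instance \cite{KS}.

\begin{lemma}\label{limit}
The series $Y_\alpha$ is the value at $q^{1/2}=1$ of
\[ P_T(u_1,\ldots,qu_\alpha,\ldots,u_k)/P_T(u_1,\ldots,u_k). \]
In particular, it depends only on $P_T$.
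\end{lemma}

\begin{proof}
Treat the $w_i$ as independent variables, and put $P_\sigma=\sum_dq^{\varphi_D(d)+\sigma\cdot d}w^d/(q)_d$ for $\sigma\in\ZZ^J$. Equation \eqref{quadratic} gives $P_0-P_{e_i}=w_iP_{De_i}$. With $R_i=P_{e_i}/P_0$ this becomes
\[ 1-R_i=w_iP_{De_i}/P_0. \]
By telescoping, $P_\sigma/P_0$ is a finite product of factors $R_j^{\pm1}$ in which the variables are rescaled by powers of $q$, and the exponents of $R_j$ add up to $\sigma_j$. Induction on the degree in $w$ now shows that the $R_i$ have coefficients in $\ZZ[q^{\pm1}]$. At $q=1$ we obtain $P_\sigma/P_0=\prod_jR_j^{\sigma_j}$, and hence $1-R_i=w_i\prod_jR_j^{D_{ij}}$. It remains to substitute $w_i=(-1)^{D_{ii}}q^{\kappa_i}u^{\gamma_i}$ and to take $\sigma_i=\gamma_{i\alpha}$.
\end{proof}

\subsection{The effect of a rule}

\begin{proposition}\label{common}
Let $\Gamma$ be a context and $T$ a pattern. There is a unique family of series $y_\beta\in1+xK[[x]]$, indexed by the vertices of $\Gamma$, such that
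\begin{equation}\label{effective}
1-y_l=\hat u_l\quad(l\in I),\qquad y_\alpha=Y_\alpha(\hat u_1,\ldots,\hat u_k)\quad(1\le\alpha\le k),
\end{equation}
where $\hat u_\beta=\bar v_\beta\prod_{\beta'}y_{\beta'}^{B_{\beta\beta'}}$. The branch of $\Gamma[T]$ is
\[ z_l=y_l\quad(l\in I),\qquad z_i=\zeta_i(\hat u_1,\ldots,\hat u_k)\quad(i\in J). \]
The field $F_0$ generated over $K(x)$ by the $y_\beta$ depends only on $\Gamma$ and $P_T$. It is contained in $F_{\Gamma[T]}$, and $[F_{\Gamma[T]}:F_0]\le b(D)$.
\end{proposition}

\begin{proof}
As $x$ divides every $\bar v_\beta$, the system \eqref{effective} has a unique solution. By Lemma \ref{limit} it depends only on $\Gamma$ and $P_T$.

Let $z$ be the branch of $\Gamma[T]$. Define $y_l=z_l$ and $y_\alpha=\prod_{i\in J}z_i^{\gamma_{i\alpha}}$, and form $\hat u$ from this family. By the definition of the matrix of $\Gamma[T]$, the equation \eqref{nahm} at $l\in I$ reads $1-y_l=\hat u_l$, and the equation at $i\in J$ reads
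\begin{equation}\label{inner}
1-z_i=(-1)^{D_{ii}}\hat u^{\gamma_i}\prod_{j\in J}z_j^{D_{ij}}.
\end{equation}
The uniqueness in Lemma \ref{bezout} gives $z_i=\zeta_i(\hat u_1,\ldots,\hat u_k)$. Thus $y$ solves \eqref{effective}, and $F_0\subset F_{\Gamma[T]}$. The bound on the degree is Lemma \ref{bezout} applied to \eqref{inner} with $L=F_0$.
\end{proof}

We call a pattern \emph{rational} if each $\zeta_i$ is a quotient of two polynomials in $\ZZ[u_1,\ldots,u_k]$ with constant term $1$. In this case the proposition gives $F_{\Gamma[T]}=F_0$.

\begin{corollary}\label{invariance}
Skein equivalent quivers have the same field.
\end{corollary}

\begin{proof}
The branches of $E_0(u)$, $E_1(u)$ and $H$ are
\[ 1-u,\qquad \frac1{1-u},\qquad \Big(\frac{1-u_1}{1-u_1u_2},\ \frac{1-u_2}{1-u_1u_2}\Big). \]
So all patterns in Example \ref{basic} are rational, and both sides of a move have the field $F_0$.
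\end{proof}

\begin{corollary}\label{factors}
Let $\mathcal R$ be a finite set of rules, and let $b$ be an upper bound for the numbers $b(D)$ of their patterns. If $Q$ and $Q'$ are in the same class modulo $\mathcal R$, then $G_Q$ and $G_{Q'}$ have the same composition factors of order greater than $b!$.
\end{corollary}

\begin{proof}
By Proposition \ref{common} it suffices to compare finite extensions $F_0\subset F$ of $K(x)$ with $[F:F_0]\le b$. Let $\widetilde F_0\subset\widetilde F$ be their normal closures. The group $\Gal(\widetilde F/\widetilde F_0)$ acts faithfully on the set of $K(x)$-embeddings $F\to\widetilde F$. It preserves each fiber of the restriction map to $F_0$, and these fibers have at most $b$ elements. So it is a subgroup of a product of copies of $S_b$, and its composition factors have order at most $b!$. Since it is the kernel of $\Gal(\widetilde F/K(x))\twoheadrightarrow\Gal(\widetilde F_0/K(x))$, the claim follows.
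\end{proof}

\section{Null quivers}

The purpose of this section is to cancel the series of a given quiver without changing its field. We first show that a polynomial factor can be inserted into the sum \eqref{series} at the cost of new vertices. We then find a factor which turns the product of a series with its mirror image into $1$.

\subsection{Inserting a polynomial}

Let $T_k$ be the pattern with vertices $c_\alpha,f_\alpha$ for $1\le\alpha\le k$, carrying the monomials $u_\alpha$ and $qu_\alpha$ respectively. The non-zero entries of its symmetric matrix are given by
\[ D_{c_\alpha c_\alpha}=1,\qquad D_{f_\alpha c_\beta}=D_{f_\alpha f_\beta}=-1\quad\text{for }\beta<\alpha. \]

\begin{lemma}\label{linear}
We have $P_{T_k}=1-u_1-\cdots-u_k$. The pattern $T_k$ is rational, and all its series $Y_\alpha$ are equal to $1$.
\end{lemma}

\begin{proof}
By \eqref{euler}, summing over the vertices $c_k$ and $f_k$ multiplies the part of $P_{T_{k-1}}$ of total degree $n$ by
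\[ (u_k;q)_\infty/(q^{1-n}u_k;q)_\infty. \]
This factor is $1-u_k$ for $n=0$ and $1$ for $n=1$. The formula for the series follows by induction on $k$. For the branch, put
\[ \zeta_{f_\alpha}=\zeta_{c_\alpha}^{-1}=\frac{1-\sum_{\beta\ge\alpha}u_\beta}{1-\sum_{\beta>\alpha}u_\beta}. \]
As $\zeta_{c_\beta}\zeta_{f_\beta}=1$ for all $\beta$, the equations at $c_\alpha$ and at $f_\alpha$ both reduce to $1-\zeta_{f_\alpha}=u_\alpha\prod_{\beta>\alpha}\zeta_{f_\beta}^{-1}$, which holds. Finally $Y_\alpha=\zeta_{c_\alpha}\zeta_{f_\alpha}=1$.
\end{proof}

\begin{proposition}\label{insertion}
Let $Q=(I,C,\lambda)$ be a quiver. For $1\le\alpha\le k$ let $v_\alpha$ be a monomial or the negative of a monomial, and let $\rho_\alpha\in\ZZ^I$. Then $Q$ is a full subquiver of a quiver $Q^+$ with $F_{Q^+}=F_Q$ and
\[ P_{Q^+}=\sum_{d\in\NN^I}\frac{q^{\varphi_C(d)}w^d}{(q)_d}\Big(1-\sum_{\alpha=1}^kv_\alpha q^{\rho_\alpha\cdot d}\Big). \]
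The monomials of the $2k$ new vertices are $v_\alpha$ and $qv_\alpha$, up to sign.
\end{proposition}

\begin{proof}
Extend $Q$ to a context $\Gamma$ by adding marked vertices $1,\ldots,k$. Put $B_{\alpha l}=\rho_{\alpha l}$ for $l\in I$ and $B_{\alpha\beta}=0$ for $\alpha\ne\beta$. Choose $B_{\alpha\alpha}\in\{0,1\}$ and $\mu_\alpha$ such that $v_\alpha=(-1)^{B_{\alpha\alpha}}\mu_\alpha$. Let $Q^+=\Gamma[T_k]$. Since $\varphi_B(d,e_\alpha)=\varphi_C(d)+\rho_\alpha\cdot d$, the series of $Q^+$ is given by Lemmas \ref{substitution} and \ref{linear}. In \eqref{effective} we have $y_\alpha=1$, so $(y_l)_{l\in I}$ is the branch of $Q$. As $T_k$ is rational, $F_{Q^+}=F_0=F_Q$.
\end{proof}

The next lemma will be used to get rid of negative matrix entries.

\begin{lemma}\label{framing}
Let $N$ be a null quiver whose monomials are of the form $q^\kappa x$, and let $z(x)$ be its branch. Adding an integer $r$ to all entries of its matrix gives a null quiver with branch $z((-1)^rx)$.
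\end{lemma}

\begin{proof}
Regard $N$ as a pattern in one variable. The new quiver is $\Gamma[N]$, where $\Gamma$ consists of one marked vertex with matrix $(r)$ and monomial $x$. It is null by Lemma \ref{substitution}. Lemma \ref{limit} gives $Y_1=1$, so $\hat u_1=(-1)^rx$ in Proposition \ref{common}.
\end{proof}

\subsection{The mirror quiver and a determinant}

Fix a quiver $Q=(I,C,\lambda)$ and write $\varphi=\varphi_C$. The \emph{mirror} $Q^\vee$ has vertex set $I$, matrix $\Id-C$ and monomials $q^{-C_{ii}}\lambda_i$. Since $\varphi(-b)=\varphi(b)+\sum_iC_{ii}b_i$, we have
\begin{equation}\label{double}
P_{Q\sqcup Q^\vee}=\sum_{d,b\in\NN^I}\tau(d,b)\,w^{d+b},\qquad
\tau(d,b)=\frac{(-1)^{|b|}q^{\varphi(d)-\varphi(-b)+\sum_i\binom{b_i}2}}{(q)_d\,(q)_b},
\end{equation}
where $|b|=\sum_ib_i$.

\begin{lemma}\label{mirror}
We have $F_{Q\sqcup Q^\vee}=F_Q$. Moreover, for $n\in\NN^I$ and $\sigma\in\ZZ^I$,
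\begin{equation}\label{product}
\sum_{d+b=n}\tau(d,b)\,q^{\sigma\cdot b}=q^{\varphi(n)}\prod_{i\in I}\frac{(q^{\sigma_i-(Cn)_i};q)_{n_i}}{(q;q)_{n_i}}.
\end{equation}
\end{lemma}

\begin{proof}
If $z$ is the branch of $Q$, then
\[ 1-z_i^{-1}=-z_i^{-1}(1-z_i)=-\bar w_i\prod_j(z_j^{-1})^{\delta_{ij}-C_{ij}}. \]
So $(z_i^{-1})_{i\in I}$ is the branch of $Q^\vee$, which proves the first claim. By \eqref{quadratic} we have $\varphi(n-b)-\varphi(-b)=\varphi(n)-b\cdot Cn$. Hence the sum in \eqref{product} is $q^{\varphi(n)}$ times a product of sums over the single $b_i$, and these are evaluated by \eqref{finite}.
\end{proof}

Choose a total order on $I$, and define Laurent polynomials in variables $Z_l$, $l\in I$, by
\[ M_{ij}(Z)=\frac{1-Z_j^{-C_{ij}}}{1-Z_j}\prod_{l<j}Z_l^{-C_{il}}. \]
They have integer coefficients, and a telescoping sum gives
\begin{equation}\label{telescope}
\sum_{j\in I}M_{ij}(Z)(1-Z_j)=1-\prod_{l\in I}Z_l^{-C_{il}}.
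\end{equation}
For $S\subset I$ let $\one_S\in\ZZ^I$ be its characteristic vector, and let $M_S(Z)$ be the principal minor of $M(Z)$ on $S$, with $M_\emptyset=1$. We write $q^n$ for the point $(q^{n_l})_{l\in I}$.

\begin{proposition}\label{good}
Put
\[ \Theta(d,b)=\sum_{S\subset I}(-1)^{|S|}\,w^{\one_S}\,q^{\varphi(\one_S)+d\cdot C\one_S+b\cdot\one_S}\,M_S(q^{d+b+\one_S}). \]
Then
\[ \sum_{d,b\in\NN^I}\tau(d,b)\,w^{d+b}\,\Theta(d,b)=1. \]
\end{proposition}

\begin{proof}
We may treat the $w_i$ as independent variables. The constant term is $1$. Let $0\ne n\in\NN^I$, and let $U=\{i: n_i>0\}$ be its support. The coefficient of $w^n$ receives contributions from the subsets $S\subset U$ and the pairs with $d+b=n'$, where $n'=n-\one_S$. For such a pair,
\[ \varphi(\one_S)+d\cdot C\one_S+b\cdot\one_S=\varphi(n)-\varphi(n')+(\one_S-C\one_S)\cdot b. \]
We apply \eqref{product} to $n'$ and $\sigma=\one_S-C\one_S$, and note that $\sigma-Cn'=\one_S-Cn$. The contribution of $S$ is therefore
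\[ (-1)^{|S|}q^{\varphi(n)}M_S(q^n)\prod_{i\in S}\frac{(q^{1-(Cn)_i};q)_{n_i-1}}{(q;q)_{n_i-1}}\prod_{i\in U\setminus S}\frac{(q^{-(Cn)_i};q)_{n_i}}{(q;q)_{n_i}}. \]
Taking out the common factor $q^{\varphi(n)}\prod_{i\in U}(q^{1-(Cn)_i};q)_{n_i-1}/(q;q)_{n_i}$ and summing over $S$, we are left with
\[ \sum_{S\subset U}(-1)^{|S|}M_S(q^n)\prod_{i\in S}(1-q^{n_i})\prod_{i\in U\setminus S}(1-q^{-(Cn)_i}). \]
This is the expansion of
\[ \det\Big(\delta_{ij}\big(1-q^{-(Cn)_i}\big)-M_{ij}(q^n)\big(1-q^{n_j}\big)\Big)_{i,j\in U} \]
in principal minors. Evaluate \eqref{telescope} at $Z=q^n$. The terms with $j\notin U$ vanish, so every row of this matrix has sum zero. As $U$ is not empty, the determinant is zero.
\end{proof}

\begin{corollary}\label{null}
Every quiver $Q$ is a full subquiver of a null quiver $N(Q)$ with $F_{N(Q)}=F_Q$. If $Q$ has a single vertex with monomial $x$, all monomials of $N(Q)$ are of the form $q^kx$ with $k\in\ZZ$.
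\end{corollary}

\begin{proof}
The empty set contributes $1$ to $\Theta$. Expanding the other minors, and repeating terms according to their integer coefficients, we write
\[ \Theta(d,b)=1-\sum_\alpha v_\alpha q^{\rho_\alpha\cdot(d,b)}. \]
Here each $v_\alpha$ is $\pm q^kw^{\one_S}$ for some integer $k$ and some non-empty $S$. Apply Proposition \ref{insertion} to $Q\sqcup Q^\vee$ and these data. The result is null by \eqref{double} and Proposition \ref{good}, and its field is $F_Q$ by Lemma \ref{mirror}. The last claim is clear from the construction.
\end{proof}

\section{Proof of the main results}

We now combine the invariants of section 3 with the constructions of section 4.

\subsection{An example with four vertices}

For a vertex with two loops, a different normalization of the mirror allows us to insert a single term.

\begin{proof}[Proof of Theorem \ref{thmA}]
Start with the quiver with matrix $\diag(2,-1)$ and monomials $(qx,x)$. Apply Proposition \ref{insertion} with $k=1$, $v_1=-x$ and $\rho_1=(1,-1)$. We obtain the quiver with matrix
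\[ \begin{pmatrix}2&0&1&1\\0&-1&-1&-1\\1&-1&2&1\\1&-1&1&1\end{pmatrix} \]
and monomials $(qx,x,x,qx)$. Its series is
\[ \sum_{d,b\ge0}\frac{(-1)^bq^{d^2-\binom b2}x^{d+b}}{(q;q)_d(q;q)_b}\,\big(1+xq^{d-b}\big). \]
For $d+b=n$ we have $d^2-\binom b2=n^2+\binom b2+(1-2n)b$. By \eqref{finite}, the coefficient of $x^n$ for $n\ge1$ is
\[ q^{n^2}\frac{(q^{1-2n};q)_n}{(q;q)_n}+q^{n^2-n}\frac{(q^{1-2n};q)_{n-1}}{(q;q)_{n-1}}. \]
This is a multiple of $(1-q^{-n})+q^{-n}(1-q^n)=0$. So the quiver is null. Adding $1$ to all entries gives the quiver of the theorem, which is null by Lemma \ref{framing}.

The equations \eqref{nahm} of the latter quiver are
\begin{align*}
1-z_1&=-xz_1^3z_2z_3^2z_4^2, & 1-z_2&=xz_1,\\
1-z_3&=-xz_1^2z_3^3z_4^2, & 1-z_4&=xz_1^2z_3^2z_4^2.
\end{align*}
Let $c=(1-\sqrt{1-4x})/(2x)$ be the Catalan series, so that $c=1+xc^2$. Then
\[ z=\Big(c,\ \frac1c,\ \frac1{2-c},\ 2-c\Big) \]
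is a solution with constant terms $1$. Hence the field is $K(x,\sqrt{1-4x})\neq K(x)$, and Corollary \ref{invariance} applies.
\end{proof}

\begin{remark}
Among non-empty quivers with all vertices of degree one, this example is as small as possible. The terms $w_i$ of such a null quiver cancel in pairs, so the number of vertices is even. With two vertices, the vanishing of the coefficient of $x^2$ says $q^{C_{11}}+q^{C_{22}}=(1+q)q^{C_{12}}$, and the vertices form a redundant pair.
\end{remark}

\begin{example}
The phenomenon persists if the vertices, their monomials and the diagonal of the matrix are fixed, as they are under transpositions. Let $Q$ be the disjoint union of the quiver of Theorem \ref{thmA} with a redundant pair having monomial $x$ and diagonal entries $(2,1)$. Let $Q'$ be the disjoint union of three redundant pairs, with monomials $qx,x,x$ and diagonal entries $(3,2),(3,2),(1,0)$ respectively. Both quivers are null, and after a relabeling they differ only in off-diagonal entries. Since $F_{Q'}=K(x)\ne F_Q$, they are not skein equivalent. In particular, they are not related by the transpositions of Example \ref{transposition}.
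\end{example}

\subsection{Arbitrary finite sets of rules}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $m\ge5$ let $Q_m$ be the quiver with one vertex, matrix $(m)$ and monomial $x$. If $z$ is its branch, then $t=1/z$ satisfies
\[ t^m-t^{m-1}=(-1)^mx. \]
The monodromy group of the polynomial $t^m-t^{m-1}$ is transitive. It contains an $(m-1)$-cycle, coming from the critical point $0$, and a transposition, coming from the critical point $(m-1)/m$. So it is doubly transitive and contains all transpositions. Hence $G_{Q_m}=S_m$.

Let $N_m$ be obtained from $N(Q_m)$ by adding a large even integer to all matrix entries. By Corollary \ref{null} and Lemma \ref{framing}, it is a null quiver with non-negative matrix, with monomials of the form $q^kx$, and with field $F_{Q_m}$. Thus $Q\sqcup N_m$ is equivalent to $Q$, and $G_{Q\sqcup N_m}$ has $S_m$ as a quotient. In particular, it has the composition factor $A_m$.

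Let $b$ be as in Corollary \ref{factors}. All quivers in one class modulo $\mathcal R$ share the same finite set of composition factors of order greater than $b!$. So a class contains $Q\sqcup N_m$ for only finitely many $m$, and there are infinitely many classes.
\end{proof}

\subsection{Algebraic curves}

In this subsection $K=\QQ$.

\begin{lemma}\label{equation}
Let $p\in\ZZ[x,y]$, and let $y\in\ZZ[[x]]$ be the solution of $y=1+xp(x,y)$. Then $\QQ(x,y)$ is the field of a quiver.
\end{lemma}

\begin{proof}
Write $xp(x,y)=-\sum_{j=1}^kh_j$ with $h_j=(-1)^{\epsilon_j}x^{n_j}y^{m_j}$, where $\epsilon_j\in\{0,1\}$ and $n_j\ge1$. Put
\[ t_j=\frac{1-h_1-\cdots-h_j}{1-h_1-\cdots-h_{j-1}}. \]
Then $y=\prod_jt_j$, so the $t_j$ generate $\QQ(x,y)$ over $\QQ(x)$. They satisfy
\begin{equation}\label{asymmetric}
1-t_j=(-1)^{\epsilon_j}x^{n_j}\prod_lt_l^{A_{jl}},\qquad A_{jl}=\begin{cases}m_j-1&\text{if } l<j,\\ m_j&\text{if } l\ge j.\end{cases}
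\end{equation}
The matrix $A$ need not be symmetric, so we double it. Take vertices $c_j,f_j$, both with monomial $x^{n_j}$, and put
\[ C_{c_jc_l}=(1+\epsilon_j)\delta_{jl},\quad C_{c_jf_l}=C_{f_lc_j}=A_{jl}+\epsilon_j\delta_{jl},\quad C_{f_jf_l}=A_{jl}+A_{lj}+\epsilon_j\delta_{jl}. \]
Substitute $z_{f_j}=t_j$ and $z_{c_j}=t_j^{-1}$ in \eqref{nahm}. The equation at $f_j$ becomes \eqref{asymmetric}, and the equation at $c_j$ becomes \eqref{asymmetric} multiplied by $-t_j^{-1}$. So this is the branch of the quiver.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first statement is Corollary \ref{null}. For the second it now suffices to present the function field of the curve $X$ as in Lemma \ref{equation}.

Let $o$ be a rational point of $X$, and let $\xi\in\QQ(X)$ be a local parameter at $o$. By weak approximation there is $\eta\in\QQ(X)$ which vanishes at $o$ and is a unit at all other zeros of $\xi$. Its characteristic polynomial over $\QQ(\xi)$ has coefficients in the local ring $\QQ[\xi]_{(\xi)}$, and modulo $\xi$ it has $0$ as a simple root. So it is not a proper power of the minimal polynomial, and $\QQ(X)=\QQ(\xi,\eta)$. Clearing denominators, we get a relation
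\[ r\eta+r'\xi+\sum_{i+j\ge2}r_{ij}\xi^i\eta^j=0 \]
with integer coefficients and $r\ne0$. Put $\xi=r^2x$ and $\eta=rx\sigma$, and divide by $r^2x$. This gives
\[ \sigma+r'+\sum_{i+j\ge2}r_{ij}\,r^{2i+j-2}x^{i+j-1}\sigma^j=0. \]
The function $\sigma$ is regular at $o$, so it has an expansion in $\QQ[[x]]$. Hence $y=\sigma+r'+1$ satisfies $y=1+xp(x,y)$ for some $p\in\ZZ[x,y]$, and $\QQ(X)=\QQ(x,y)$.
\end{proof}

\subsection{Comparison at finite order}

We close by explaining why no computation to a fixed order in $x$ detects the obstruction. The argument is a variant of the diagonalization of \cite{Diagonal}.

\begin{proposition}\label{truncated}
Two quivers have the same series modulo $x^{n+1}$ if and only if they are related by finitely many of the three moves and their inverses, together with the deletion or insertion of vertices of degree greater than $n$.
\end{proposition}

\begin{proof}
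These operations preserve the series modulo $x^{n+1}$. For the converse we bring a quiver into a normal form, deleting vertices of degree greater than $n$ as soon as they appear.

Any set $V$ of vertices can be disconnected from all other vertices without changing the full subquiver on $V$. To do so, run through the vertices $l\notin V$, including the new ones, in order of increasing degree, and link or unlink until $C_{il}=0$ for all $i\in V$. Each step creates a vertex of degree greater than that of $l$, so the process stops. Vertices which were isolated stay isolated.

Let $i$ be an isolated vertex with $C_{ii}=m\ge2$. Add a disjoint redundant pair $j,l$ with monomial $\lambda_i$ and diagonal entries $m-1,m-2$. Link $i$ and $j$ until $C_{ij}=m-1$, and disconnect $\{i,j\}$. Now $i,j$ form a redundant pair, which we remove. Up to new vertices of larger degree, we have replaced $i$ by a vertex with the same monomial and diagonal entry $m-2$. If $m<0$, we use instead a pair $j,l$ with diagonal entries $m+1,m+2$ and unlink until $C_{ij}=m$. This raises the diagonal entry by two.

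Working upwards in the degree, we reach a disjoint union of single vertices with diagonal entries $0$ and $1$. After removing redundant pairs, no monomial occurs with both entries. By \eqref{euler} the series is $\prod_\lambda(\lambda;q)_\infty^{e_\lambda}$, where $\lambda$ runs through monomials of degree at most $n$, and the integers $e_\lambda$ determine the normal form. Since $(\lambda;q)_\infty=1-\lambda/(1-q)+\cdots$, they can be read off, degree by degree, from the series modulo $x^{n+1}$.
\end{proof}

\appendix

\section{Some $q$-series identities}

We write $(u;q)_n=\prod_{j=0}^{n-1}(1-q^ju)$. Infinite products are expanded as power series in their argument, with coefficients in $\QQ(q)$. The $q$-binomial theorem \cite[\S1.3]{GR} states that
\[ \sum_{n\ge0}\frac{(v;q)_n}{(q;q)_n}u^n=\frac{(uv;q)_\infty}{(u;q)_\infty}. \]
It contains Euler's identities
\begin{equation}\label{euler}
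\sum_{n\ge0}\frac{u^n}{(q;q)_n}=\frac1{(u;q)_\infty},\qquad \sum_{n\ge0}\frac{q^{\binom n2}(-u)^n}{(q;q)_n}=(u;q)_\infty.
\end{equation}
Expanding its right hand side by \eqref{euler} and comparing coefficients gives
\begin{equation}\label{finite}
\sum_{b=0}^n\frac{q^{\binom b2}(-v)^b}{(q;q)_b(q;q)_{n-b}}=\frac{(v;q)_n}{(q;q)_n}.
\end{equation}
Finally, summing first over $n$ and then over $m$ gives
\begin{equation}\label{pentagon}
\sum_{m,n\ge0}\frac{q^{mn}u^mv^n}{(q;q)_m(q;q)_n}=\frac1{(v;q)_\infty}\sum_{m\ge0}\frac{(v;q)_m}{(q;q)_m}u^m=\frac{(uv;q)_\infty}{(u;q)_\infty(v;q)_\infty}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{DFKR} V.~Dotsenko, E.~Feigin, P.~Kucharski and M.~Reineke, \emph{Categorifying quiver linking/unlinking using CoHA modules}, preprint (2024).

\bibitem{Efimov} A.~I.~Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. \textbf{148} (2012).

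\bibitem{EKL} T.~Ekholm, P.~Kucharski and P.~Longhi, \emph{Multi-cover skeins, quivers, and 3d $\mathcal N=2$ dualities}, J. High Energy Phys. (2020), no.~2, 018.

\bibitem{GZ} S.~Garoufalidis and D.~Zagier, \emph{Knots and their related $q$-series}, SIGMA \textbf{19} (2023).

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, second edition, Cambridge University Press, 2004.

\bibitem{Good} I.~J.~Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960).

\bibitem{JKLNS} J.~Jankowski, P.~Kucharski, H.~Larragu\'ivel, D.~Noshchenko and P.~Su{\l}kowski, \emph{Permutohedra for knots and quivers}, Phys. Rev. D \textbf{104} (2021), 086017.

\bibitem{Diagonal} J.~Jankowski, P.~Kucharski, H.~Larragu\'ivel, D.~Noshchenko and P.~Su{\l}kowski, \emph{Quiver diagonalization and open BPS states}, Comm. Math. Phys. \textbf{402} (2023).

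\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem{Krattenthaler} C.~Krattenthaler, \emph{Operator methods and Lagrange inversion: a unified approach to Lagrange formulas}, Trans. Amer. Math. Soc. \textbf{305} (1988).

\bibitem{KLNS} P.~Kucharski, H.~Larragu\'ivel, D.~Noshchenko and P.~Su{\l}kowski, \emph{Unlinking symmetric quivers}, preprint (2023).

\bibitem{KRSS} P.~Kucharski, M.~Reineke, M.~Sto\v{s}i\'c and P.~Su{\l}kowski, \emph{Knots-quivers correspondence}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem{Reineke} M.~Reineke, \emph{Cohomology of quiver moduli, functional equations, and integrality of Donaldson--Thomas type invariants}, Compos. Math. \textbf{147} (2011).

\bibitem{Zagier} D.~Zagier, \emph{The dilogarithm function}, in: Frontiers in number theory, physics, and geometry II, Springer, 2007.

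\end{thebibliography}

\end{document}
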